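\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\bj}{{\bar\jmath}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Structure and classification of K\"ahler-Ricci solitons]{Short proofs of the structure and classification theorems for gradient K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
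Conlon, Deruelle, and Sun proved that a complete shrinking or expanding gradient K\"ahler-Ricci soliton with quadratic curvature decay (with derivatives, if expanding) resolves its tangent cone at infinity. We give a short proof based on Rad\'o's theorem. We then reprove their uniqueness theorem for the soliton vector field, and their classification of shrinking solitons on $\C^n$, on $\mathcal O(-k)\to\mathbb P^{n-1}$, and on surfaces with scalar curvature tending to zero. The classification follows from the fact that holomorphic vector fields of negative weight are parallel. It uses no volume minimisation, localisation formula, or pluripotential theory, and on $\C^n$ and $\mathcal O(-k)$ it needs no curvature bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Throughout, $(M,J)$ is a connected non-compact complex manifold of complex dimension $n$. A \emph{gradient K\"ahler-Ricci soliton} $(M,g,X)$ consists of a complete K\"ahler metric $g$, with K\"ahler form $\omega$, and a complete real holomorphic vector field $X=\nabla f$ such that
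\begin{equation}\label{sol}
\tfrac12\mathcal L_Xg=\Hess f=g-\lambda\Ric(g).
\end{equation}
It is a \emph{shrinker} if $\lambda=1$ and an \emph{expander} if $\lambda=-1$. The sign of $X$ is chosen so that in both cases the flat \emph{Gaussian soliton} on $\C^n$ has $f=|z|^2/2$. Feldman, Ilmanen, and Knopf \cite{FIK} found a $U(n)$-invariant shrinker on the total space of $\mathcal O(-k)\to\mathbb P^{n-1}$ for each $0<k<n$. We call it the \emph{FIK shrinker}.

Conlon, Deruelle, and Sun \cite{CDS} described the complex structure of solitons with quadratic curvature decay and characterised these examples. This article gives shorter proofs of their main structure theorem and of their two theorems on shrinkers. Theorems \ref{A}, \ref{B}, and \ref{C} below correspond to Theorems A, D, and E of \cite{CDS}. No result proved in that paper is used.

\subsection{Main results}

\subsubsection{General structure theorem}
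Fix $p\in M$, write $d=d_g(p,\cdot)$, and set
\[A_k(g)=\sup_M\,d^{\,2+k}\,|\nabla^k\Rm(g)|_g.\]

\begin{mtheorem}[Structure]\label{A}
Let $(M,g,X)$ be an expander with $A_k(g)<\infty$ for all $k\ge0$, or a shrinker with $A_0(g)<\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $(M,g)$ has a unique tangent cone at infinity $(C_0,g_0)$. Its link is a closed connected manifold. Let $r$ denote its radial function.
\item $(C_0,g_0)$ is a K\"ahler cone, and there is a resolution $\pi:M\to C_0$ carrying $J$ to its complex structure $J_0$. With $E$ the fibre over the apex, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\Theta$ is the curvature of the metric induced by $\omega$ on $-\lambda K_M$, then $\int_V(i\Theta)^k\wedge\omega^{\dim V-k}>0$ for every irreducible analytic subvariety $V\subset E$ and every $1\le k\le\dim V$.
\item The torus action on $C_0$ generated by $J_0r\p_r$ lifts to an action on $(M,g,J)$ by holomorphic isometries.
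\item $d\pi(X)=r\p_r$.
\end{enumerate}
\item On $\{r\ge1\}$, for every $k\ge0$,
\[\bigl|(\nabla^{g_0})^k\bigl(\pi_*g-g_0-\lambda\Ric(g_0)\bigr)\bigr|_{g_0}\le C_k\,r^{-4-k}.\]
\end{enumerate}
\end{mtheorem}

The 2019 preprint of \cite{CDS} has $-\Ric(g_0)$ in (c) for both types of soliton. For expanders the sign must be as above; see \eqref{rf}.

The proof in \cite{CDS} identifies the end of $M$ with the end of a cone and then extends this identification inwards. The extension uses connectedness at infinity, $1$-convexity, the Remmert reduction, an embedding theorem for Stein spaces, and Hartogs' theorem on singular Stein spaces. A further argument locates the exceptional set. The same extension argument is used in \cite{CHM}.

Like \cite{Si,KW,CDS}, we obtain $g_0$ as a limit of the self-similar Ricci flow. We then observe that the whole cone, minus its apex, is already an open subset of $M$. Collapsing the complement to the apex gives a continuous map, and Rad\'o's theorem says that this map is holomorphic. This replaces the extension argument and also proves that $M$ has one end. Part (c) reduces to Taylor's theorem in the time variable.

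\subsubsection{Shrinking solitons}

\begin{mtheorem}[Uniqueness of the soliton vector field]\label{B}
Let a real torus $T$ with Lie algebra $\mathfrak t$ act effectively and holomorphically on $M$. For $j=1,2$, let $(M,g_j,X_j)$ be a shrinker with $JX_j\in\mathfrak t$. Assume that each $X_j$ has compact zero set, as is the case if $\Ric(g_j)$ is bounded. Then $X_1=X_2$.
\end{mtheorem}

\begin{mtheorem}[Classification]\label{C}
Let $(M,g,X)$ be a shrinker. Up to pullback by a biholomorphism:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item if $M=\C^n$, it is the Gaussian soliton;
\item if $M$ is the total space of $\mathcal O(-k)\to\mathbb P^{n-1}$ with $0<k<n$, it is the FIK shrinker;
\item if $n=2$ and the scalar curvature tends to zero at infinity, it is the Gaussian soliton on $\C^2$ or the FIK shrinker on $\mathcal O(-1)\to\mathbb P^1$.
\end{enumerate}
In \textnormal{(1)} and \textnormal{(2)}, if $X$ is linear, then the biholomorphism lies in $GL(n,\C)$.
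\end{mtheorem}

The last sentence recovers the formulation ``up to $GL(n,\C)$'' of \cite{CDS}, whose proof first chooses coordinates making $X$ linear. Such a choice is necessary, since a soliton can be pulled back by a non-linear automorphism.

In \cite{CDS}, items (1) and (2) assume bounded Ricci curvature and are deduced from Theorem \ref{B}. That theorem is proved there using H\"ormander's estimates, a Matsushima theorem, the theorems of Palais and Iwasawa, and a non-compact Duistermaat-Heckman formula.

More general results are now known. Esparza \cite{E} proved uniqueness of asymptotically conical shrinkers by pluripotential theory. Conlon-Deruelle \cite{CDa} and Li-Zhang \cite{LZ} showed that every shrinker on a resolution of a cone is asymptotically conical, which removes the curvature bound from (1) and (2); see also \cite{XZ} for shrinkers on cones. Uniqueness of the vector field \cite{CDb,EZ} and of the metric \cite{EZ} now hold in general. The proof in \cite{CDb} follows the scheme of \cite{CDS}, and that in \cite{EZ} develops pluripotential theory on the Fano fibrations of \cite{SZ}. What is new here is therefore the route, and not the statements.

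Our proof of Theorem \ref{C} does not use Theorem \ref{B}. Suppose that, at a minimum of $f$, the value of a holomorphic vector field is an eigenvector of $\Hess f$ with positive eigenvalue. We show that this vector extends to a parallel field. On $\C^n$ this forces flatness. On $\mathcal O(-k)$ there are no parallel fields, so $X$ vanishes along the zero section and is radial. Theorem \ref{B} is proved separately, by averaging volume forms and integrating by parts with compact supports.

Several ingredients are borrowed, although we prove them in full. Lemma \ref{L2} is the argument of \cite[Proposition 2.4]{CDb} with a weight inserted. Proposition \ref{weights} is a non-compact form of the computation behind the Calabi-Matsushima decomposition for compact solitons \cite{Fu,TZ1}. Its weight-zero case appears in \cite{CDS,CDb,EZ}, and a related spectral analysis with a splitting alternative appears in \cite[Section 3]{CHL}. The invariance calculation in Section \ref{secB} is that of Tian-Zhu \cite{TZ2}, with a compactly supported weight in place of the exponential.

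\subsection{Outline of paper}
Section \ref{prelim} lists the results that we quote. Section \ref{secA} proves Theorem \ref{A}. Section \ref{shr} proves Theorem \ref{B} and Theorem \ref{C}(1)--(2), independently of Section \ref{secA}. Section \ref{surf} proves Theorem \ref{C}(3).

\section{Preliminaries}\label{prelim}

\subsection{K\"ahler cones and holomorphic maps}
A \emph{K\"ahler cone} is $(0,\infty)\times S$, with $S$ closed and connected, carrying a K\"ahler metric $dr^2+r^2g_S$. Its metric completion adds an apex $o$. The completion is a complex space in the following standard way, which gives the word ``resolution'' its meaning in Theorem \ref{A}.

\begin{theorem}[{\cite[Section 3.1]{vC}}]\label{affine}
A K\"ahler cone has a holomorphic embedding in some $\C^m$ that extends, by $o\mapsto0$, to a homeomorphism of its completion onto a normal affine variety.
\end{theorem}

\begin{theorem}[Rad\'o; see {\cite[Section 15.1]{Ru}}]\label{rado}
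A continuous function on a complex manifold that is holomorphic off its zero set is holomorphic.
\end{theorem}

\begin{theorem}[Cartan, Bochner \cite{Bo}]\label{bochner}
A compact group acting continuously by biholomorphisms is linear in suitable holomorphic coordinates centred at any fixed point.
\end{theorem}

\subsection{Ricci flow}

\begin{theorem}\label{shi}
Let $g(t)$, $t\in(0,1]$, be a possibly incomplete solution of $\p_tg=\lambda\Ric(g)$ on a manifold $U$. Suppose that $|\nabla^k\Rm(g(t))|_{g(t)}$ is bounded on $K\times(0,1]$ for every compact $K\subset U$ and every $k\ge0$. Then $g(t)$ extends to a smooth family of metrics for $t\in[0,1]$. If $\lambda=1$, it suffices to assume the bounds for $k=0$.
\end{theorem}

The first assertion is Hamilton's extension argument \cite[Section 14]{H1}, \cite[Section 6.7]{CK}. It integrates in $t$ at each point, so it is local and applies to both signs of $\lambda$. The second follows from Shi's local estimates \cite{Sh}, \cite[Section 13]{H2}, because for $\lambda=1$ the Ricci flow runs forwards as $t$ decreases.

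\subsection{Ricci solitons}\label{basic}
Let $R$ be the scalar curvature of $g$ and $\Phi_s$ the flow of $X$. By \eqref{sol} and the Bianchi identity, we may normalise $f$ so that
\begin{equation}\label{id}
|X|^2+R=2f.
\end{equation}
On a shrinker, $R\ge0$ \cite{Z}, while $f$ grows quadratically and the volume of balls grows at most polynomially \cite{CZ}. Hence $f$ is non-negative and proper, and $\int_M(1+f)e^{-f}\omega^n<\infty$. If $R$ is bounded, then \eqref{id} shows that the zero set of $X$ is compact.

Suppose that $f$ is proper and bounded below. The holomorphic isometries preserving $f$ then form a compact Lie group, which commutes with $\Phi_s$ and contains the flow of the Killing field $JX$. The closure of this flow is a torus $T_X$.

The zero set $N$ of $X$ contains the minima of $f$ and is the fixed locus of $T_X$. It is therefore a disjoint union of complex submanifolds, with $T_xN=\ker\Hess f(x)$. A backward orbit of $X$ stays in a sublevel set of $f$, and $\int_{-\infty}^0|X|^2\,ds<\infty$ along it. Consequently,
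\begin{equation}\label{back}
\text{every backward orbit of $X$ accumulates at a point of $N$.}
\end{equation}

\section{Proof of Theorem \ref{A}}\label{secA}

We treat expanders and shrinkers together.

\subsection{Construction of the cone}
Along a unit speed minimising geodesic from $p$, equation \eqref{sol} gives $|f''-1|\le C(1+d)^{-2}$. Integrating twice, we get $2f=d^2+O(1+d)$. So $f$ is proper and bounded below, and we may take $p$ to be a minimum of $f$. By \eqref{id},
\[\frac{d}{ds}\bigl(2e^{-2s}f\circ\Phi_s\bigr)=-2e^{-2s}R\circ\Phi_s.\]
Since $R$ is bounded, $2e^{-2s}f\circ\Phi_s$ converges uniformly as $s\to\infty$. The limit is continuous, non-negative, and within $\sup|R|$ of $2f$. Call it $r^2$, with $r\ge0$. Then
\begin{equation}\label{r}
r\circ\Phi_s=e^sr,\qquad|r-d|\le C.
\end{equation}
Thus $E:=\{r=0\}$ is compact and $\Phi_s$-invariant. It contains $p$, because $\Phi_s$ fixes $p$.

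Put $t=e^{-2s}\in(0,1]$ and $g(t)=t\,\Phi_s^*g$. These metrics are K\"ahler for $J$, and \eqref{sol} gives
\begin{equation}\label{rf}
\p_tg(t)=\lambda\Ric(g(t)),\qquad g(1)=g.
\end{equation}

\begin{lemma}\label{cone}
On $M\setminus E$, the family $g(t)$ extends smoothly to $t=0$. The set $S=\{r=1\}$ is a closed hypersurface, and the flow of $X$ identifies $M\setminus E$ with $(0,\infty)\times S$. Under this identification $X=r\p_r$, and $g_0:=g(0)$ is a K\"ahler metric of the form $dr^2+r^2g_S$.
\end{lemma}

\begin{proof}
If $A_k(g)<\infty$, then $|\nabla^k\Rm(g)|\le C_kr^{-2-k}$ on $M\setminus E$ by \eqref{r}. Hence
\[|\nabla^k\Rm(g(t))|_{g(t)}=e^{(2+k)s}\,|\nabla^k\Rm(g)|_g\circ\Phi_s\le C_kr^{-2-k}.\]
Theorem \ref{shi} gives the extension. The limit $g_0$ is K\"ahler for $J$ and satisfies $\Phi_s^*g_0=e^{2s}g_0$.

The differential of $t\,f\circ\Phi_s$ is $g(t)(X,\cdot)$. Letting $t\to0$, we see that $r$ is smooth on $M\setminus E$ and that $X=\nabla^{g_0}(r^2/2)$. By \eqref{r}, $|X|_{g_0}^2=X(r^2/2)=r^2$. So $S$ is a compact hypersurface with unit normal $X$, and every orbit in $M\setminus E$ meets it exactly once. The map $(e^s,x)\mapsto\Phi_s(x)$ is therefore a diffeomorphism $(0,\infty)\times S\to M\setminus E$. As $\Phi_s^*g_0=e^{2s}g_0$, it pulls $g_0$ back to $dr^2+r^2g_0|_S$.
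\end{proof}

\subsection{Existence of the resolution}
Let $U$ be a component of $M\setminus E$. By Lemma \ref{cone}, $(U,g_0,J)$ is a K\"ahler cone. Embed its completion $C_0$ in $\C^m$ as in Theorem \ref{affine}, and define
\[\pi:M\to C_0\subset\C^m,\qquad\pi(x)=\begin{cases}x,&x\in U,\\ 0,&x\notin U.\end{cases}\]

\begin{prop}\label{res}
We have $U=M\setminus E$, the map $\pi$ is a resolution, and $E=\pi^{-1}(0)$ is a connected compact analytic set.
\end{prop}

\begin{proof}
The map $\pi$ is continuous, because $r$ is continuous and vanishes on $\p U\subset E$. Each coordinate of $\pi$ is holomorphic on $U$ and vanishes outside $U$. By Theorem \ref{rado}, $\pi$ is holomorphic.

Hence $M\setminus U=\pi^{-1}(0)$ is a proper analytic subset of the connected manifold $M$, and has empty interior. So $M\setminus E$ has no component other than $U$. The map $\pi$ is surjective, it is proper because $r$ is, and it maps the dense open set $U$ biholomorphically onto $C_0\setminus\{0\}$. It is therefore a resolution.

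Finally, $\{r\le\varepsilon\}$ is the closure of $(0,\varepsilon]\times S$, so it is compact and connected. The same then holds for the nested intersection $E$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{A}}
(a) The map $\Phi_s$ is an isometry from $(M,g(t),p)$ to $(M,tg,p)$. By \eqref{r}, $d_{g(t)}(p,\cdot)=r+O(\sqrt t)$ uniformly. Thus $\{r\le\varepsilon\}$ has diameter at most $2\varepsilon+O(\sqrt t)$ for $g(t)$, and its image in $C_0$ has diameter at most $2\varepsilon$. On each set $\{\varepsilon\le r\le L\}$, we have $g(t)\to g_0$ uniformly. So on bounded sets $\pi$ is a Gromov-Hausdorff approximation whose error tends to zero with $t$. Hence $(M,tg,p)\to(C_0,g_0,o)$ as $t\to0$.

(b) Lemma \ref{cone} and Proposition \ref{res} give the resolution and (iii). By \eqref{sol}, $i\Theta=\omega-i\p\db f$. Stokes' theorem then shows that the integral in (i) equals $\int_V\omega^{\dim V}>0$.

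The torus $T_X$ commutes with $\Phi_s$, so it preserves $r$, $g(t)$, and $g_0$. The restriction map $T_X\to\operatorname{Isom}(S,g_S)$ is continuous, and it is injective because $U$ is dense. Its image is the closure of the flow of $JX=J_0r\p_r$. This proves (ii).

(c) Let $h(t)=g(t)-g_0-\lambda t\Ric(g_0)$. Since $g(t)$ is smooth up to $t=0$, equation \eqref{rf} and Taylor's theorem give $|(\nabla^{g_0})^kh(t)|_{g_0}\le C_kt^2$ on the compact set $S$. Also $h(t)=t\,\Phi_s^*h(1)$, because $t\,\Phi_s^*g_0=g_0$. For $x\in S$ and $s\ge0$, scaling now gives
\[|(\nabla^{g_0})^kh(1)|_{g_0}(\Phi_s(x))=e^{-ks}\,|(\nabla^{g_0})^kh(t)|_{g_0}(x)\le C_ke^{-(4+k)s}.\]
As $r(\Phi_s(x))=e^s$, this is (c). \qed

\section{Holomorphic vector fields on shrinkers}\label{shr}

In this section $(M,g,X)$ is a shrinker. Holomorphic vector fields are of type $(1,0)$ unless called real. We write $X=Z+\bar Z$ with $Z$ holomorphic, so that $JX=i(Z-\bar Z)$. We also write
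\[\nabla^{1,0}v=g^{i\bj}v_{\bj}\,\p_i,\qquad\Delta v=g^{i\bj}v_{i\bj},\qquad|Y|^2=g_{i\bj}Y^i\overline{Y^j}.\]
A holomorphic vector field $Y$ has \emph{weight} $a\in\R$ if $[Z,Y]=aY$.

\subsection{Potentials}
A volume form $\nu$ is locally $e^{-\phi}$ times Lebesgue measure, and $\omega_\nu=i\p\db\phi$ is globally defined. Suppose that $\omega_\nu$ is K\"ahler. For a holomorphic vector field $Y$, set
\[u^\nu_Y=-\Div_\nu Y=Y^i\phi_i-\p_iY^i.\]
This formula shows that
\begin{equation}\label{pot}
Y=\nabla^{1,0}u^\nu_Y\ \text{ with respect to }\omega_\nu,\qquad u_Y^{e^{-\psi}\nu}=u^\nu_Y+Y\psi.
\end{equation}
Both $\omega_\nu$ and $u_Y^\nu$ are affine in $\log\nu$. If $i(Y-\bar Y)$ preserves $\nu$, then $u^\nu_Y$ is real.

For $\mu=e^{-f}\omega^n$, equation \eqref{sol} says that $\omega_\mu=\omega$. Its trace and \eqref{id} give $\Div_\mu X=2n-R-|X|^2=2(n-f)$. Since $JX$ preserves $\mu$,
\begin{equation}\label{uZ}
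u^\mu_Z=f-n.
\end{equation}
We denote the norm of $L^2(\mu)$ by $\|\cdot\|$.

\begin{lemma}[cf.\ {\cite[Proposition 2.4]{CDb}}]\label{L2}
If $N$ is compact and $Y$ has weight $a$, then $\|Y\|<\infty$.
\end{lemma}

\begin{proof}
We have $\Phi_s^*\mu=e^{-\psi_s}\mu$, where $\psi_s=2\int_0^s(f\circ\Phi_\sigma-n)\,d\sigma$. Hence $\Phi_s^*\omega=\omega+i\p\db\psi_s$. Since $\Phi_s^*Y=e^{as}Y$,
\[|Y|^2\circ\Phi_s=e^{2as}\bigl(|Y|^2+Y\bar Y\psi_s\bigr).\]
From $0\le Xf\le2f$ we get $|\psi_s|\le Ce^{2s}$ on each compact set, for $s\ge0$.

Choose $c$ larger than both $\max_Nf$ and $n+a+1$, and let $K=\bigcup_{0\le\sigma\le1}\Phi_\sigma(\{f=c\})$. On this compact set, $\psi_s\ge2(c-n)s$. Take a test function $\zeta\ge0$ equal to $1$ on $K$. Then
\[\int_{\Phi_s(K)}|Y|^2\mu\le e^{2(a+n-c)s}\int_M\zeta\,\bigl(|Y|^2+Y\bar Y\psi_s\bigr)\mu\le Ce^{2(a+n+1-c)s},\]
where the last step integrates by parts twice. By \eqref{back}, the sets $\Phi_s(K)$ with $s=0,1,2,\dots$ cover $\{f\ge c\}$. Summing over them proves the lemma.
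\end{proof}

\subsection{Vector fields of non-positive weight}
Let $\mathfrak k$ be the space of $(1,0)$-parts of those real holomorphic Killing fields that annihilate $f$. Its elements have weight zero.

\begin{prop}\label{weights}
Suppose that $N$ is compact and that $Y$ has weight $a$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The function $u=u^\mu_Y$ lies in $L^2(\mu)$, and $\int_Mu\,\mu=0$.
\item If $a<0$, then $Y$ is parallel.
\item If $a=0$, then $Y\in\mathfrak k+i\mathfrak k$.
\end{enumerate}
\end{prop}

\begin{proof}
For any function $v$ we have $-\Div_\mu\nabla^{1,0}v=-\Delta v+\bar Zv$. In particular $u=-\Delta u+\bar Zu$. Since $JX$ preserves $\mu$ and $[JX,Y]=iaY$, we also have $(Z-\bar Z)u=au$. So $-\Delta u+Zu=(1+a)u$. Setting $W=\nabla^{1,0}\bar u$ and conjugating, we obtain
\[(1+a)\bar u=-\Div_\mu W=W^i\phi_i-\p_iW^i.\]
Apply $\p_{\bj}$ and use $\phi_{i\bj}W^i=g_{i\bj}W^i=\p_{\bj}\bar u$. This gives
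\[a\,g_{i\bj}W^i=(\phi_i-\p_i)\,\p_{\bj}W^i.\]
By the product rule, we arrive at three identities:
\begin{align*}
\Div_\mu(-\bar u\,Y)&=|u|^2-|Y|^2,\\
\Div_\mu(u\,W)&=|W|^2-(1+a)|u|^2,\\
\Div_\mu\bigl(\overline{W^j}\,(\p_{\bj}W^i)\,\p_i\bigr)&=|\db W|^2-a|W|^2.
\end{align*}
The third uses $\p_i\overline{W^j}\,\p_{\bj}W^i=|\db W|^2$, which holds because $\nabla_i\nabla_ju$ is symmetric.

Each identity has the form $\Div_\mu V=|A|^2-\kappa|B|^2$, with $\kappa$ constant and $|V|\le|A||B|$. We claim that if $\|B\|<\infty$, then $\|A\|^2=\kappa\|B\|^2$. By completeness, there are compactly supported cut-off functions $\eta_m\nearrow1$ with $\sup|d\eta_m|\to0$. Integrating the identity against $\eta_m^2$ gives
\[\bigl|\,\|\eta_mA\|^2-\kappa\|\eta_mB\|^2\bigr|\le2\sup|d\eta_m|\,\|\eta_mA\|\,\|B\|.\]
So $\|\eta_mA\|$ is bounded, and the claim follows on letting $m\to\infty$.

Starting from Lemma \ref{L2} and applying the claim three times, we get
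\[\|u\|^2=\|Y\|^2,\qquad\|W\|^2=(1+a)\|u\|^2,\qquad\|\db W\|^2=a\|W\|^2.\]
Since $\mu$ has finite mass and $\int\eta_mu\,\mu=\int(Y\eta_m)\,\mu\to0$, item (i) follows.

If $a<0$, then $W=0$. So $\p u=0$, and $\nabla_kY^i=g^{i\bj}u_{k\bj}=0$. As $Y$ is holomorphic, it is parallel.

If $a=0$, then $W$ is holomorphic. So for $v=\operatorname{Re}u$ and $v=\operatorname{Im}u$, the field $\nabla^{1,0}v$ is holomorphic. The Hamiltonian field $J\nabla v$ is then real holomorphic, hence Killing, and $(J\nabla v)f=-(JX)v=0$. Thus $i\nabla^{1,0}v\in\mathfrak k$, and $Y=\nabla^{1,0}u\in\mathfrak k+i\mathfrak k$.
\end{proof}

\begin{corollary}\label{parallel}
Suppose that $N$ is compact. Let $x\in N$, and let $e\in T^{1,0}_xM$ be an eigenvector of $\Hess f$ with eigenvalue $b>0$. If $e=Y(x)$ for a holomorphic vector field $Y$ on $M$, then $e$ extends to a parallel vector field.
\end{corollary}

\begin{proof}
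The time-$\theta$ flow of $JX$ multiplies $e$ by $\exp(ib\theta)$. So $T_X$ acts on $\C e$ by a character $\chi$. With $d\tau$ the Haar probability measure, set
\[Y'=\int_{T_X}\chi(\tau)^{-1}\,\tau_*Y\,d\tau.\]
Then $Y'$ is holomorphic, $Y'(x)=e$, and $\tau_*Y'=\chi(\tau)Y'$. Differentiating the last relation gives $[JX,Y']=-ibY'$. So $Y'$ has weight $-b<0$, and Proposition \ref{weights}(ii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{secB}
We index the data of the two shrinkers by $j$. Define $\nu_j$ by averaging $\log\tau^*\mu_j$ over $\tau\in T$, and let $\nu=\sqrt{\nu_1\nu_2}$. These three volume forms are $T$-invariant, and $\omega_{\nu_1},\omega_{\nu_2},\omega_\nu$ are K\"ahler. Consider the real functions $F_j=u^\nu_{Z_j}$.

We claim that they are proper and bounded below. Indeed, $2F_1=u^{\nu_1}_{Z_1}+u^{\nu_2}_{Z_1}$. The first term is the $T$-average of $f_1-n$, so it is proper and bounded below. The second has gradient $X_1$ with respect to $\omega_{\nu_2}$, so it is non-decreasing along $X_1$. By \eqref{back}, it is bounded below by its minimum on $N_1$ (this observation is from \cite[Section 5.3]{CDS}). The same argument applies to $F_2$.

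Fix $j$, and join $\mu_j$ to $\nu$ by $\sigma_t=e^{-t\psi}\mu_j$, $0\le t\le1$. Let $Y=Z_1-Z_2$ and
\[v_t=u^{\sigma_t}_{Z_j}=(1-t)(f_j-n)+tF_j,\qquad w_t=u^{\sigma_t}_Y.\]
For $\chi\in C_c^\infty(\R)$, let $H_t$ be either $\chi(v_t)$ or $w_t\chi(v_t)$. Its support lies in a fixed compact set, because $v_t\ge\min(f_j-n,F_j)$.

Take gradients and Laplacians with respect to $\omega_{\sigma_t}$. By \eqref{pot}, $\dot v_t=(\nabla^{1,0}v_t)\psi$ and $\dot w_t=(\nabla^{1,0}w_t)\psi$. Hence $\dot H_t=(\nabla^{1,0}H_t)\psi$, and the divergence theorem gives
\[\frac{d}{dt}\int_MH_t\,\omega_{\sigma_t}^n=\int_M\bigl((\nabla^{1,0}H_t)\psi+H_t\Delta\psi\bigr)\,\omega_{\sigma_t}^n=0.\]
Comparing $t=1$ with $t=0$, we get
\begin{align*}
\int_M\chi(F_j)\,\omega_\nu^n&=\int_M\chi(f_j-n)\,\omega_j^n,\\
\int_M(F_1-F_2)\,\chi(F_j)\,\omega_\nu^n&=\int_Mu_Y^{\mu_j}\,\chi(f_j-n)\,\omega_j^n.
\end{align*}

The first identity shows that $(1+|F_j|)e^{-F_j}\omega_\nu^n$ has finite mass. In the second, let $\chi(x)\ge0$ increase to $e^{-x}$. As $T$ is abelian, $Y$ has weight zero for both shrinkers, so the right side tends to $0$ by Proposition \ref{weights}(i). Since $F_1$ and $F_2$ are bounded below, monotone convergence gives
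\[\int_M(F_1-F_2)\,e^{-F_j}\omega_\nu^n=0,\qquad j=1,2,\]
with both integrals absolutely convergent. Subtracting,
\[\int_M(F_1-F_2)\bigl(e^{-F_2}-e^{-F_1}\bigr)\,\omega_\nu^n=0.\]
The integrand is positive wherever $F_1\ne F_2$. So $F_1=F_2$, and $X_1=X_2$ by \eqref{pot}. \qed

\subsection{Shrinkers on $\C^n$ and on $\mathcal O(-k)\to\mathbb P^{n-1}$}
We first locate the zero set of $X$.

\begin{lemma}\label{const}
Every holomorphic function $h$ on $M$ is constant on $N$.
\end{lemma}

\begin{proof}
Averaging over $T_X$ does not change $h|_N$, so we may assume that $Zh=0$. For $\chi\in C_c^\infty(\R)$, integration by parts then gives
\[\int_M\chi(f)\,|\p h|^2\,\omega^n=-\int_M\chi'(f)\,\bar h\,(Zh)\,\omega^n=0.\]
So $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
By Lemma \ref{const}, $N$ is a single point $x$, the minimum of $f$. As $\ker\Hess f(x)=T_xN=0$, all eigenvalues of $\Hess f(x)$ are positive. Every vector at $x$ is the value of a constant vector field, so Corollary \ref{parallel} gives a parallel frame. Thus $g$ is flat. Being complete and simply connected, $(M,g)$ is holomorphically isometric to Euclidean $\C^n$, with $x$ at the origin. Then $\Hess f=g$, so $f=|z|^2/2$.
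\end{proof}

For the remaining cases we spread local linearisations along the flow, a classical device (compare \cite{BB,Br}).

\begin{lemma}\label{spread}
Let $\Phi'_s$ and $\Phi_s$ be flows by biholomorphisms on complex manifolds $L'$ and $L$. Let $\Psi:U'\to U$ be a biholomorphism between open subsets that matches their generators. Suppose that $\Phi'_s(U')\subset U'$ for $s\le0$, that every orbit in $L'$ meets $U'$, and that every orbit in $L$ meets $U$. Then $\Psi$ extends to a biholomorphism $L'\to L$ conjugating the flows.
\end{lemma}

\begin{proof}
We have $\Psi\Phi'_s=\Phi_s\Psi$ on $U'$ for $s\le0$. So the biholomorphisms $\Phi_s\Psi\Phi'_{-s}:\Phi'_s(U')\to\Phi_s(U)$ extend one another as $s$ increases. Their domains exhaust $L'$ and their images exhaust $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $E$ be the zero section, so that $M\setminus E=(\C^n\setminus\{0\})/\mathbb Z_k$. Note that $n\ge2$.

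\emph{Step 1: $N=E$.} The normal bundle $\mathcal O(-k)$ of $E$ has no non-zero section, so every holomorphic vector field on $M$ is tangent to $E$. It vanishes somewhere on $E$, since $E$ has non-zero Euler characteristic. In particular, $N$ meets $E$, and $M$ has no non-zero parallel vector field. The monomials of degree $k$ have common zero set $E$, so $N\subset E$ by Lemma \ref{const}.

Let $x\in E$ be a minimum of $f$. The non-negative endomorphism $\Hess f(x)=\nabla X(x)$ preserves $T_xE$, because $X$ is tangent to $E$. Every vector in $T^{1,0}_xE$ is the value of a field in $\mathfrak{gl}(n,\C)$. By Corollary \ref{parallel}, $\Hess f(x)$ vanishes on $T_xE$. Hence $T_xN=T_xE$. So $X$ vanishes on an open subset of $E$, and therefore on $E$.

\emph{Step 2: $X$ is radial.} The eigenvalue $b$ of $\nabla Z$ on the normal bundle is a holomorphic function on $E$, hence a constant. It is positive, as one sees at $x$. By Theorem \ref{bochner}, near each point of $E$ there are coordinates $(y,w)\in\C^{n-1}\times\C$ with $Z=bw\p_w$.

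Send the normal vector $w\p_w$ at $(y,0)$ to the point $(y,w)$. A change of coordinates preserving $w\p_w$ has the form $(y,w)\mapsto(y'(y),\alpha(y)w)$, so these maps agree near $E$. They define a biholomorphism from a small disc bundle in the normal bundle $\mathcal O(-k)$ onto a neighbourhood of $E$. By \eqref{back} and Lemma \ref{spread}, it extends to a biholomorphism $\mathcal O(-k)\to M$. After pulling back, we have
\[Z=c\sum_iz_i\p_{z_i},\qquad c=b/k>0.\]

\emph{Step 3: $g$ is $U(n)$-invariant.} A vector field of weight zero lifts to $\C^n\setminus\{0\}$, extends over $0$ by Hartogs' theorem, and is homogeneous of degree one. So the fields of weight zero form exactly $\mathfrak{gl}(n,\C)$. By Proposition \ref{weights}(iii), $\mathfrak{gl}(n,\C)=\mathfrak k+i\mathfrak k$.

The closed subgroup $G\subset GL(n,\C)$ preserving $g$ and $f$ therefore has real dimension at least $n^2$. It is compact, because it preserves the bounded neighbourhood of $0\in\C^n$ defined by a large sublevel set of $f$. After a linear change of coordinates, $G\subset U(n)$. Comparing dimensions gives $G=U(n)$.

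\emph{Step 4: the invariant shrinker is unique.} This is due to \cite{FIK}; we include the calculation. On $\C^n\setminus\{0\}$, put $t=\log|z|^2$ and write $\mu$ as $e^{-\phi(t)}$ times Lebesgue measure. Let $q=\phi'$. Then $\omega=i\p\db\phi$ is determined by $q$, and $q,q'>0$. By \eqref{uZ}, $f-n=c(q-n)$. The identity $\mu=e^{-f}\omega^n$ becomes
\[P:=q^{n-1}q'e^{-cq}=\text{const}\cdot e^{nt-\phi}.\]
Thus $P'=(n-q)P$, that is, $dP/dq=(n-q)q^{n-1}e^{-cq}$.

On $E$ we have $Z=0$ and $u_Z^\mu=-b=-kc$. Since $|Z|^2=c^2q'$, it follows that $q\to n-k$ and $P\to0$ as $t\to-\infty$. As $t\to+\infty$, properness of $f$ gives $q\to\infty$, so $nt-\phi\to-\infty$ and $P\to0$ again. Therefore
\[\int_{n-k}^\infty(n-q)\,q^{n-1}e^{c(n-q)}\,dq=0.\]
The left side is strictly increasing in $c>0$, so $c$ is determined. Then $P$, and hence $q'$, is a determined function of $q$. This fixes $q(t)$ up to a translation of $t$, which is a dilation of $\C^n$. The FIK shrinker is one solution, so $g$ agrees with it up to a dilation.
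\end{proof}

To prove the last sentence of Theorem \ref{C}, suppose that $Z$ is linear. The biholomorphism $\Psi$ found above carries a field $c\sum z_i\p_{z_i}$ to $Z$. It induces an automorphism of $\C^n$ fixing $0$. In case (1) this holds because $0$ is the only zero of either field. In case (2), $\Psi$ preserves $E$, so it lifts to $\C^n\setminus\{0\}$ and extends by Hartogs' theorem. Comparing linear parts at $0$ gives $Z=c\sum z_i\p_{z_i}$. So $\Psi$ commutes with dilations, and is linear.

\section{The underlying manifold of a two-dimensional shrinker}\label{surf}

As in \cite{CDS}, we start from an estimate of Munteanu and Wang \cite{MW}: a complete shrinking gradient Ricci soliton of real dimension four whose scalar curvature tends to zero at infinity has $A_0(g)<\infty$. The use of adjunction below also follows \cite{CDS}. Applying it at the outset removes the need for a lower bound on the scalar curvature and for the classification of Sasaki three-manifolds.

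\begin{proof}[Proof of Theorem \ref{C}(3)]
By \cite{MW}, Theorem \ref{A} applies. By Proposition \ref{res}, $E$ is a point or a connected curve.

Suppose that $E$ is a curve, with irreducible components $E_i$. As $E$ is contracted by $\pi$, its intersection matrix is negative definite \cite[Theorem III.2.1]{BHPV}. Also $K_M\cdot E_i<0$ by Theorem \ref{A}(b)(i). The adjunction formula
\[2p_a(E_i)-2=K_M\cdot E_i+E_i^2\]
then forces $E_i$ to be a smooth rational curve with $E_i^2=-1$. If two distinct components met, we would have $(E_i+E_j)^2\ge0$. So $E$ is a single $(-1)$-curve, and it can be blown down to a smooth point \cite[Theorem III.4.1]{BHPV}.

In either case, collapsing $E$ to a point $o$ gives a smooth surface $L$, and $M$ is $L$ or its blowup at $o$. The function $r$, the flow $\Phi_s$, and the action of $T_X$ descend to $L$. By Theorem \ref{bochner}, there are coordinates centred at $o$ in which $Z=b_1z_1\p_{z_1}+b_2z_2\p_{z_2}$ with $b_1,b_2\in\R$.

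By \eqref{r}, every forward orbit in $L\setminus\{o\}$ leaves all compact sets, so $b_1,b_2>0$. By \eqref{r} again, every backward orbit converges to $o$. Lemma \ref{spread}, applied to a small ball, gives $L\cong\C^2$. So $M$ is $\C^2$ or the total space of $\mathcal O(-1)\to\mathbb P^1$, and items (1) and (2) finish the proof.
\end{proof}

\section{Concluding remarks}

Corollaries B and C of \cite{CDS}, which classify expanders by smooth canonical models, are derived there from Theorem \ref{A} and the existence and uniqueness theory of \cite{CD}. We have not changed that derivation.

The compactness assumption in Theorem \ref{B} and Proposition \ref{weights} is known to hold on every shrinker \cite{SZ,EZ}. We have not used this deeper fact. It is immediate under the curvature bound of \cite{CDS}, and on $\C^n$ and $\mathcal O(-k)$ it follows from Lemma \ref{const}.

\end{document}
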